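# On-shell massless planar ladder diagrams with an irreducible numerator at any number of loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an ordered parameter representation for the $L$-loop on-shell massless planar ladder diagram in $4-2\epsilon$ dimensions, with an irreducible numerator in any one of its loops. From it we obtain the four leading Laurent coefficients in closed form, for every $L$ and every position of the numerator. The case without numerator proves a recent conjecture of Cesinger, Kardos, Klann, Moch and Schnetz. For that case we also determine the form of the dependence on $L$ at every further order in $\epsilon$.

## 1. Introduction

The subject of this paper is the family of ladder integrals
$$
I_{L,j}=\int\prod_{i=1}^L\frac{d^dk_i}{i\pi^{d/2}}\;
\frac{P_3(k_j)}{\prod_{i=1}^LP_1(k_i)P_2(k_i)\,\prod_{i=0}^L[-(k_i-k_{i+1})^2]},\qquad 0\le j\le L. \tag{1}
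$$
Here $P_1(k)=-k^2$, $P_2(k)=-(k+p_1+p_2)^2$, $P_3(k)=-(k-p_4)^2$, $k_0=-p_1$ and $k_{L+1}=p_4$. The four momenta $p_i$ are lightlike and sum to zero. We take $s=(p_1+p_2)^2$ and $t=(p_2+p_3)^2$ negative, and put $x=t/s$, $\ell=\log x$, $d=4-2\epsilon$ and $\delta=-\epsilon$.

The case $j=0$ is $-t$ times the scalar ladder, and $j=L$ is the ladder vertex diagram. For $0<j<L$ the numerator is irreducible. We normalize by
$$
I_{L,j}=\frac{\Gamma(1-\delta)^L}{(L!)^2\,\delta^{2L}}\,\frac{(-t)^{L\delta}}{(-s)^L}\,K_{L,j}. \tag{2}
$$

The double box $I_{2,0}$ is due to Smirnov [1]. Anastasiou, Tausk and Tejeda-Yeomans [2] evaluated $I_{2,1}$ through its finite part. In our normalization its poles are
$$
K_{2,1}=9-10\ell\delta+(2\ell^2-56\zeta_2)\delta^2+\left(32W-\tfrac43\ell^3+64\zeta_3\right)\delta^3+O(\delta^4), \tag{3}
$$
where
$$
W=\int_0^x\frac{\log^2z+\pi^2}{2(1+z)}\,dz=\tfrac12(\ell^2+\pi^2)\log(1+x)+\ell\,\mathrm{Li}_2(-x)-\mathrm{Li}_3(-x). \tag{4}
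$$

Much more is now known at fixed loop order. The two-loop integrals can be expanded to any order in $\epsilon$ [3] and have a closed hypergeometric form [4]. The three-loop family was solved in refs. [5,6] and the four-loop family in refs. [7,8]. In refs. [2,6,8] the master integrals with all propagators present are, up to reflection, the $I_{L,j}$ with $j<L$.

For general $L$, Panzer [9] proved that ladder boxes can be integrated algorithmically in terms of polylogarithms. Leading infrared divergences of fishnet graphs were studied by tropical methods in ref. [10]. The closest work to ours is that of Cesinger, Kardos, Klann, Moch and Schnetz [11]. They computed the scalar ladder through the finite part at five loops, and its leading poles up to eight loops. From these data they conjectured formulae for its four leading coefficients at all $L$. Schnetz [12] remarks that a proof for the first two should be possible.

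Our aim is to extend eq. (3) to all $L$ and $j$. The result, eq. (27), contains the conjecture of ref. [11] as the case $j=0$. Section 2 derives an exact representation, and section 3 expands it. Section 4 compares the result with known cases, and section 5 treats all higher orders of the scalar ladder.

## 2. An ordered parameter representation

We add one loop at a time, in the spirit of the Nakanishi representation [13] and of the recursions in ref. [9]. Set $s=-1$ and take $\delta$ small and positive. A Schwinger parameter for the rung and a Gaussian integration give, with $D=A+B+C$,
$$
\int\frac{d^dk'}{i\pi^{d/2}}\frac{e^{-(AP_1+BP_2+CP_3)(k')}}{-(k'-k)^2}
=\int_0^1dz\,\frac{(1-z)^\delta}{D^{1+\delta}}\,e^{-(1-z)AB/D}\,e^{-z(AP_1+BP_2+CP_3)(k)}. \tag{5}
$$

Leave out the numerator for now. Take the factor $1/P_1P_2$ at $k_i$ together with all propagators to its right, and integrate over $k_{i+1},\dots,k_L$. Write the result as $\int dA\,dB\,dC\,\Phi_i\,e^{-(AP_1+BP_2+CP_3)(k_i)}$, so that $\Phi_L=1$. Division by $P_1P_2$ integrates such a density over $A$ and $B$. Hence eq. (5), with $z=\rho/(\rho+\lambda)$, gives for any $\rho>0$
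$$
\Phi_{i-1}\big(\rho(A,B,C)\big)=\int_0^A\!dA'\!\int_0^B\!dB'\!\int_0^\infty\!d\lambda\,
\frac{\lambda^\delta e^{-\lambda A'B'/D'}}{D'^{\,1+\delta}(\rho+\lambda)^{2\delta}}\,
\Phi_i\big((\rho+\lambda)(A',B',C)\big), \tag{6}
$$
where $D'=A'+B'+C$. At $k_0$ we have $P_1=P_2=0$ and $P_3=x$. Iteration therefore yields
$$
I_{L,0}=x\int_0^\infty dC\,e^{-xC}\int\prod_{i=1}^LdA_i\,dB_i\,d\lambda_i\,
\frac{\lambda_i^\delta\,e^{-\lambda_iA_iB_i/D_i}}{D_i^{1+\delta}\rho_i^{2\delta}}. \tag{7}
$$
Here $D_i=A_i+B_i+C$ and $\rho_i=1+\lambda_1+\dots+\lambda_i$. All variables are positive, and the sequences $A_i$ and $B_i$ decrease.

The coefficient of $P_3(k_j)$ in the exponent is $\rho_jC$. For $j\ge1$, the numerator thus replaces the prefactor $x$ by $-\rho_j^{-1}\partial/\partial C$. This derivative acts on what the integrations over $k_j,\dots,k_1$ produce, namely on $e^{-xC}$ and on the factors with $i\le j$. It inserts
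$$
\frac1{\rho_j}\Big[x+\sum_{i\le j}\frac{1+\delta-G_i}{D_i}\Big],\qquad G_i=\frac{\lambda_iA_iB_i}{D_i}.
$$

We change variables to $G_i$, $G_0=xC$, $\alpha_i=C/A_i$ and $\beta_i=C/B_i$, and define
$$
\chi_i=\alpha_i+\beta_i+\alpha_i\beta_i,\qquad
\Lambda_i=C\rho_i=\frac{G_0}{x}+\sum_{n=1}^i\chi_nG_n,\qquad Z_i=\frac{\Lambda_i}{1+\chi_i}.
$$
The factors $1+\delta-G_i$ are removed by partial integration in $G_i$. The outcome is the exact formula
$$
x^{L\delta}K_{L,j}=e^{2L\theta}\int d\mu(\alpha)\,d\mu(\beta)\,f, \tag{8}
$$
with
$$
\begin{aligned}
f&=\int_0^\infty dG_0\,e^{-G_0}\prod_{i=1}^L\int_0^\infty\frac{dG_i\,G_i^\delta e^{-G_i}}{\Gamma(1-\delta)}\;N_j\prod_{i=1}^LZ_i^{-2\delta},\\
N_j&=\frac{\Lambda_0}{\Lambda_j}+\frac1{x\Lambda_j}\sum_{i=1}^j\alpha_i\beta_iG_i\Big(\frac1{\Lambda_j}+2\delta\sum_{n=i}^L\frac1{\Lambda_n}\Big).
\end{aligned} \tag{9}
$$
The measure is $d\mu=L!\prod_i d\Omega(\alpha_i)$ on $0<\alpha_1<\dots<\alpha_L$, where
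$$
\Omega(\alpha)=\delta e^{-\theta}\int_0^\alpha\frac{z^{\delta-1}dz}{(1+z)^{2\delta}},\qquad
\theta=\log\frac{\Gamma(1+\delta)^2}{\Gamma(1+2\delta)}=-\zeta_2\delta^2+2\zeta_3\delta^3+O(\delta^4).
$$
Note that $\Omega(1)=1$ and $\Omega(\infty)=2$.

To expand eq. (8) we need the regularity of $f$. Put $y_i=(1+\alpha_{i-1})/(1+\alpha_i)$ with $\alpha_0=0$, and define $y_i'$ likewise from $\beta$. With $r_i=\prod_{n\le i}y_ny_n'$,
$$
Z_0=G_0/x,\qquad Z_i=y_iy_i'\,Z_{i-1}+(1-r_i)G_i. \tag{10}
$$
Thus $\min(Z_0,G_i)\le Z_i\le Z_0+G_1+\dots+G_L$, and $N_j$ is a polynomial in $y$, $y'$, $G$ and the $1/Z_i$. For $i\le j$ we also have $\alpha_i\beta_i\le\chi_i^{3/2}$ and $\Lambda_j\ge2(\Lambda_0\chi_iG_i)^{1/2}$. So $|N_j|$ is at most a constant times $1+\sum_i(G_0G_i)^{-1/2}$. These bounds give absolute convergence, which justifies the interchanges made above.

On the region where all $G$'s lie between $1/R$ and $R$, the integrand of $f$ has a Lipschitz constant in $(y,y')$ bounded by a power of $R$. The complement contributes $O(R^{-1/4})$. It follows that $f$ is Hölder continuous on $[0,1]^{2L}$, uniformly for complex $\delta$ near zero, and analytic in $\delta$.

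From now on we write
$$
\bar p=L-p,\qquad b_p=\binom Lp,\qquad c_p=p\,b_p,\qquad m_p=p-\bar p,\qquad \kappa_p=m_p-1,\qquad S_p=\sum_{q\ge p}b_q,
$$
so that $c_{p+1}=\bar p\,b_p$.

The measure $\mu$ has a sector decomposition [14] with only $L+1$ sectors, $\alpha_p<1<\alpha_{p+1}$. In sector $p$ we use the variables $u_i=\alpha_i/\alpha_{i+1}$ for $i<p$, $u_p=\alpha_p$, $u_{p+1}=1/\alpha_{p+1}$, and $u_i=\alpha_{i-1}/\alpha_i$ for $i>p+1$. They fill the unit cube, and the $y_i$ are smooth functions of them. The measure becomes
$$
d\mu=e^{-L\theta}\,b_p\prod_{i=1}^L\frac{\nu_i\delta\,u_i^{\nu_i\delta-1}du_i}{[1+\min(\alpha_i,1/\alpha_i)]^{2\delta}},\qquad
\nu_i=\begin{cases}i,&i\le p,\\ L+1-i,&i>p.\end{cases} \tag{11}
$$
To each variable we apply
$$
\int_0^1\nu\delta\,u^{\nu\delta-1}\varphi(u)\,du=\varphi(0)+\nu\delta\int_0^1u^{\nu\delta-1}[\varphi(u)-\varphi(0)]\,du. \tag{12}
$$
A multiple difference of a Hölder function is bounded by a positive power of the smallest variable involved, and hence by a power of their product. We may therefore expand under the integral signs. This expresses every Laurent coefficient of every $I_{L,j}$ as a finite sum of convergent integrals.

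In particular, $\mu=\mu_0+\delta\mu_1+\delta^2\mu_2+\cdots$. Let $\mathsf E_p$ denote evaluation at $y_1=\dots=y_p=1$, $y_{p+1}=\dots=y_L=0$. Equations (11) and (12) give
$$
\mu_0=\sum_pb_p\mathsf E_p,\qquad
\mu_1=\sum_ic_i\mathsf A_i+\sum_p\sum_{i\ge p+2}b_p(L+1-i)\,\mathsf B_{p,i}. \tag{13}
$$
The functionals $\mathsf A_i$ and $\mathsf B_{p,i}$ act on the single variable $y=y_i$:
$$
\mathsf A\varphi=\int_0^1\frac{\varphi(y)-y\varphi(1)-(1-y)\varphi(0)}{y(1-y)}\,dy,\qquad
\mathsf B\varphi=\int_0^1\frac{\varphi(y)-\varphi(0)}y\,dy.
$$
The other variables are fixed as in $\mathsf E_i$ for $\mathsf A_i$, and as in $\mathsf E_p$ for $\mathsf B_{p,i}$. The term $\mathsf A_i$ combines the sectors $i-1$ and $i$.

## 3. Calculation of the four leading poles

In this section expansions hold up to $O(\delta^4)$, at fixed $L$ and $x$. Put $\mu'=\mu-\mu_0$. Since $f$ is symmetric in $\alpha$ and $\beta$,
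$$
(\mu\otimes\mu)f=2(\mu\otimes\mu_0)f-(\mu_0\otimes\mu_0)f+(\mu'\otimes\mu')f. \tag{14}
$$
The middle term is immediate. With $n=\min(p,q)$, the value $(\mathsf E_p\otimes\mathsf E_q)f$ is zero for $n<j$, and otherwise equals
$$
f_n=x^{2n\delta}\,\Gamma(1-2n\delta)\,\big[\Gamma(1+\delta)/\Gamma(1-\delta)\big]^n. \tag{15}
$$

**The first term.** We need $F_q=(\mu\otimes\mathsf E_q)f$, which vanishes for $q<j$. For $q\ge j$ we have $N_j=\Lambda_0/\Lambda_j$ and $\beta_1=\dots=\beta_q=0$. The loops $i>q$ have $Z_i=G_i$, so their $G$ integrals equal one.

For $i\le q$ put $M_i=\Lambda_i-\Lambda_0$. Then
$$
\alpha_i^{\delta-1}d\alpha_i\,G_i^\delta e^{-G_i}dG_i=\alpha_i^{-2}d\alpha_i\,dM_i\,(M_i-M_{i-1})^\delta e^{-(M_i-M_{i-1})/\alpha_i}.
$$
The ordered integrations over $\alpha_1,\dots,\alpha_{q-1}$ are those of the Plackett–Luce model [15]. Together with the $\alpha_q$ measure they give $e^{-G'}dG'/(M_1\cdots M_q)$, where $G'=M_q/\alpha_q$.

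Now set $a_i=\log(M_i/\Lambda_0)$ for $i\le q$ and $a_i=\log\alpha_i$ for $i>q$. We read the factors $(1-M_{i-1}/M_i)^\delta$ and $\Lambda_0/\Lambda_j$ as probabilities, and obtain
$$
F_q=\frac{\mathbb E[\Lambda_0^{-q\delta}H]}{\Gamma(1-\delta)^q},\qquad
H=e^{-L\theta}L!\int\limits_{a_i-a_{i-1}>g_i,\ a_j<v}\ \prod_{i=1}^L\omega(a_i)\,da_i, \tag{16}
$$
where $\omega(a)=\delta\,(2\cosh\frac a2)^{-2\delta}$. The expectation is over independent variables:

- $G_0$ and $G'$ are unit exponentials;
- $v$ has $\mathrm{Prob}(v>a)=1/(1+e^a)$;
- $g_2,\dots,g_q$ are positive, with $\mathrm{Prob}(g_i<a)=(1-e^{-a})^\delta$.

The remaining gaps are $g_{q+1}=w=\log(\Lambda_0/G')$ and $g_i=0$ for $i>q+1$. Conditions involving $a_0$ or $a_{L+1}$ are absent.

The integral $H$ describes hard rods on a line, and we use the usual shift [16]. Choose $\sigma_i$ with $\sigma_j=v$ and $\sigma_i-\sigma_{i-1}=g_i$. The numbers $a_i-\sigma_i$ increase. We call region $p$ the part of the domain where exactly $p$ of them are negative, so that $p\ge j$. Define
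$$
e_p=\exp\Big[-\delta\sum_{i\le p}(i-1)g_i-\delta\sum_{i>p+1}(L+1-i)g_i\Big],\qquad
h_p=e_p\,e^{-\bar p\delta g_{p+1}}.
$$
Then also $h_{p+1}=e_p\,e^{-p\delta g_{p+1}}$.

In region $p$, first replace $\omega(a_i)$ by $\delta e^{\delta a_i}$ for $i\le p$ and by $\delta e^{-\delta a_i}$ for $i>p$. The contribution to $e^{L\theta}H$ is $b_pE_p$, where
$$
E_p=h_p\,e^{m_p\delta\sigma_p}=h_{p+1}\,e^{m_p\delta\sigma_{p+1}}.
$$
Each relative correction $(1+e^{\pm a_i})^{-2\delta}-1$ is of order $\delta$ and decays exponentially away from $\sigma_i$. It therefore costs one more $\delta$ for $a_i$, and one for each variable between $a_i$ and the sign change. So only single corrections with $p-1\le i\le p+2$ matter. The remainder is bounded by $\delta^4$ times a polynomial in $\sigma=\max|\sigma_i|$ times $e^{\mathrm{const}\cdot\delta\sigma}$, and may be averaged.

With these corrections, region $p$ contributes
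$$
b_pE_p+c_ph_pJ_p^-+c_{p+1}h_{p+1}J_{p+1}^++T_p-T_{p+1}, \tag{17}
$$
where
$$
J_i^-=\int_{-\infty}^{\sigma_i}e^{\kappa_i\delta a}(\omega-\delta e^{\delta a})\,da,\qquad
J_i^+=\int_{\sigma_i}^\infty e^{\kappa_i\delta a}(\omega-\delta e^{-\delta a})\,da,
$$
$$
T_i=2\delta^3c_i\big[(i-1)\,\mathrm{Li}_3(-e^{\sigma_{i-1}})-(L-i)\,\mathrm{Li}_3(-e^{-\sigma_{i+1}})\big].
$$
Indeed, the correction for $a_{p-1}$ is the first half of $T_p$. The correction for $a_p$ is the $J_p^-$ term with an extra factor $e^{\bar p\delta(a-\sigma_p)}$ in the integrand. Expanding that factor gives the first half of $-T_{p+1}$. The corrections for $a_{p+1}$ and $a_{p+2}$ are the mirror images.

Euler's beta integral gives
$$
J_i^-+J_i^+=2\theta-\frac{e^{m_i\delta\sigma_i}-1}{m_i}+\frac{e^{m_{i-1}\delta\sigma_i}-1}{m_{i-1}}, \tag{18}
$$
with limits understood when a denominator vanishes. Summing eq. (17) over $p\ge j$, we find
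$$
e^{L\theta}H=\sum_{p\ge j}b_p\frac{p\,h_p-\bar p\,h_{p+1}}{m_p}+2\theta\sum_{i>j}c_ih_i
+c_jh_j\Big[J_j^-+\frac{e^{m_j\delta v}-1}{m_j}\Big]+T_j. \tag{19}
$$
The average of the bracket over $v$ is another beta integral,
$$
\delta\,\mathrm B\big(m_j\delta,\,1+(2-m_j)\delta\big)-1/m_j=(1-\kappa_j)\theta.
$$
We also have $c_ph_p+c_{p+1}h_{p+1}=b_pe_p(L-2p\bar p\,\delta g_{p+1})+O(\delta^2)$. Hence
$$
\mathbb E_vH=\sum_{p\ge j}b_pe_p\Big[1-p\bar p\Big(\frac{\delta^2g_{p+1}^2}2-\frac{L\delta^3g_{p+1}^3}6-2\zeta_2\delta^3g_{p+1}\Big)\Big]-\kappa_jc_jh_j\theta+\mathbb E_vT_j. \tag{20}
$$

The other averages follow from $\mathbb E\,G_0^z=\mathbb E\,G'^z=\Gamma(1+z)$ and
$$
\mathbb E\,e^{-zg_i}=\frac{\Gamma(1+z)\Gamma(1+\delta)}{\Gamma(1+z+\delta)},\qquad 2\le i\le q.
$$
All positive moments of these $g_i$ are $O(\delta)$, and $\mathbb E\,g_i^2=2\zeta_3\delta+O(\delta^2)$. In the average of $e_p$ the gamma functions telescope.

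A term of eq. (20) with $p>q$ contributes $b_pf_q$ to $F_q$. A term with $p<q$ contributes $b_px^{L\delta}O_{pq}$, where
$$
\begin{aligned}
O_{pq}&=\frac{\Gamma(1-L\delta)\,\Gamma(1+\delta)^{q-1}\,\Gamma(1+\bar q\delta)\,\Gamma(1+(\bar q+1)\delta)}{\Gamma(1-\delta)^q\,\Gamma(1+p\delta)\,\Gamma(1+\bar p\delta)}\,(1-p\bar p\,\zeta_3\delta^3)\\
&=1+[p\bar p+\bar q(\bar q+1)]\zeta_2\delta^2+\Big[\tfrac23(L^3-L)-(L+1)p\bar p-\tfrac13\bar q(\bar q+1)(2\bar q+1)\Big]\zeta_3\delta^3.
\end{aligned} \tag{21}
$$
The term $p=q$ contributes $b_q\phi_q$, where
$$
x^{-q\delta}\phi_q=1+\tfrac23(q^3-q)\zeta_3\delta^3-q\bar q\Big[\big(\tfrac12\ell^2+\zeta_2\big)\delta^2+\big(\tfrac L6\ell^3+(L+q+2)\zeta_2\ell+q\zeta_3\big)\delta^3\Big].
$$
In eq. (14), the terms with $p>q$ cancel the off-diagonal part of $\mu_0\otimes\mu_0$. On the diagonal there remains $\Delta_q=x^{-L\delta}(2\phi_q-f_q)$, that is,
$$
\Delta_q=1-L\ell\delta-L\big(\tfrac12m_q\ell^2+2q\zeta_2\big)\delta^2-\Big[\tfrac L6m_q^2\ell^3+2q(qL+2\bar q)\zeta_2\ell+\big(\tfrac43q^3+\tfrac23q+2q^2\bar q\big)\zeta_3\Big]\delta^3. \tag{22}
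$$

In $T_j$ the gaps $g_i$ with $i\le q$ can be set to zero. We then need $\mathbb E\,\mathrm{Li}_3(-e^{\pm v})=-2\zeta_3$ and, for $q=j$ only,
$$
\mathbb E\,\mathrm{Li}_3(-e^{-v-w})=-\int_{1/2-i\infty}^{1/2+i\infty}\frac{dz}{2\pi i}\,\frac{\pi^3x^z}{z\sin^3\pi z}=-W.
$$

**The last term.** We begin with $\delta^2\mu_1\otimes\mu_1$. Let its two factors act on $y_i$ and $y'_{i'}$. If either index is below $j$, then $N_j=0$. If $j\le i<i'$, then $y_{i'}=0$, and by eq. (10) $f$ does not depend on $y'_{i'}$. So only $i=i'\ge j$ survives, and $\mathsf B_{p,i}$ must have $p\ge j$.

For $i>j$ we have $N_j=1$. To first order in $\delta$, the only dependence on $y_i$ and $y_i'$ is through $-2\delta\,\mathbb E\log Z_i$, with all $G$'s unit exponentials. If at least one factor is a $\mathsf B$, then $Z_i=G_i+\tau G_{i-1}$ with $\tau=y_iy_i'$, and
$$
\mathbb E\log\frac{Z_i}{G_i}=\frac{\tau\log\tau}{\tau-1}=-\sum_{n\ge1}\frac{\partial\tau^n}{\partial n}.
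$$
Since $\mathsf By^n=1/n$ and $\mathsf Ay^n=\psi(1)-\psi(n)$, the functional $\mathsf B\otimes\mathsf B$ gives $2\zeta_3$, and $\mathsf A\otimes\mathsf B$ gives $\zeta_3$. If both factors are $\mathsf A$, then $Z_i=\tau Z_0+(1-\tau)G_i$. This contributes $c_i^2\delta^3R_0$, where $R_0$ depends on $x$ alone.

For $i=j$ only $c_j^2\,\mathsf A\otimes\mathsf A$ occurs. The later loops give one. Each of the $j-1$ earlier loops inserts $Z_0^{-2\delta}\Gamma(1+\delta)/\Gamma(1-\delta)$. So the first-order correction is linear in $j$ and independent of $L$.

It remains to treat $2\delta^3\mu_2\otimes\mu_1$, in which $f$ is taken at $\delta=0$. This function involves only the first $j$ loops, and it vanishes when $\alpha_j$ or $\beta_j$ is infinite. Hence $\mu_1$ reduces to $c_j\mathsf A_j$. Call the result of applying $\mathsf A_j$ to it $\varphi(\alpha_1,\dots,\alpha_j)$, and split
$$
\varphi=\varphi(0)\,\mathbf 1_{\alpha_j<1}+\varphi_1(\alpha_j)+\varphi_2,\qquad \varphi_2=\varphi-\varphi(0,\dots,0,\alpha_j).
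$$
The three pieces give
$$
\mu\varphi=S_j\varphi(0)+c_j\int\varphi_1\,\Omega^{j-1}(2-\Omega)^{L-j}d\Omega
+\delta^2(j-1)c_j\iint_{\alpha'<\alpha}\frac{d\alpha'\,d\alpha}{\alpha'\alpha}\,\varphi_2(0,\dots,0,\alpha',\alpha)+O(\delta^3).
$$
The functions $\varphi_1$ and $\varphi_2(0,\dots,0,\alpha',\alpha)$ do not depend on $L$ or $j$, and $\Omega=1+\delta\log\alpha+O(\delta^2)$. Thus $\mu_2\varphi$ is $c_j$ times a polynomial of degree one in $j$ and $L$.

**The result.** Abbreviate
$$
S=S_j,\qquad c=c_j,\qquad \kappa=2j-L-1,\qquad U=\sum_{q\ge j}b_q^2,\qquad V=\sum_{i>j}c_i^2.
$$
We have shown that
$$
\begin{aligned}
e^{-2L\theta}K_{L,j}={}&2\sum_{j\le p<q}b_pb_qO_{pq}+\sum_{q\ge j}b_q^2\Delta_q-4\zeta_3\delta^3\sum_{q=j}^L\bar q^{\,2}(S-S_q)(S-S_{q+1})+VR_0\delta^3\\
&+2\kappa cS(\zeta_2\delta^2-6\zeta_3\delta^3)+4c\,c_{j+1}(W-2\zeta_3)\delta^3\\
&+c^2\Big[R_1\delta^2+\big(R_2+(j-1)R_3+(L-j)R_4\big)\delta^3\Big],
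\end{aligned} \tag{23}
$$
with five functions $R_n(x)$ that are independent of $L$ and $j$.

These functions can therefore be read off from published results at one and two loops. Besides eq. (3), we use the one-loop box [17] and the one- and two-loop vertex diagrams [18]:
$$
\begin{aligned}
K_{1,0}&=4-2\ell\delta-10\zeta_2\delta^2+(2W+2\zeta_2\ell+10\zeta_3)\delta^3,\\
K_{1,1}&=x^{-\delta}e^\theta,\qquad K_{2,2}=x^{-2\delta}(1+4\zeta_2\delta^2-20\zeta_3\delta^3).
\end{aligned} \tag{24}
$$
In turn, $K_{1,0}$ fixes $R_0$, $K_{1,1}$ fixes $R_1$ and $R_2$, $K_{2,2}$ fixes $R_3$, and $K_{2,1}$ fixes $R_4$:
$$
\begin{gathered}
R_0=\tfrac13\ell^3+2W-4\zeta_3,\qquad R_1=\ell^2+3\zeta_2,\qquad R_2=\zeta_2\ell,\\
R_3=2\zeta_3-\zeta_2\ell,\qquad R_4=-\tfrac13\ell^3+\zeta_2\ell+2W-2\zeta_3.
\end{gathered} \tag{25}
$$

The double sums in eq. (23) telescope. If $b_pX_p=c_pY_p-c_{p+1}Y_{p+1}$, then
$$
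\sum_{j\le p<q}b_pb_qX_q=\sum_{p\ge j}b_p^2\,\bar p\,Y_{p+1},\qquad
\sum_{j\le p<q}b_pb_qX_p=cSY_j-\sum_{p\ge j}b_p^2\,p\,Y_p. \tag{26}
$$
This applies to $X_p=m_p,\ m_p^2-L,\ m_p^3$, with $Y_p=1,\ \kappa_p,\ \kappa_p^2+2L-1$ respectively. The other identities needed are
$$
2\sum_{j\le p<q}b_pb_q=S^2-U,\qquad \sum_{q\ge j}b_q^2m_q=\frac{c^2}L,\qquad
\sum_{q\ge j}b_q^2m_q^2=2c^2+4V-L^2U=\frac{m_jc^2+2V}L,
$$
$$
\sum_{q=j}^L\bar q^{\,2}(S-S_q)(S-S_{q+1})=\sum_{j\le p<q}b_pb_q\frac{2\bar q^{\,3}+\bar q}3+\sum_{q\ge j}b_q^2\,\frac{\bar q(\bar q-1)(2\bar q-1)}6.
$$
The longest reduction is that of the coefficient of $\zeta_3\delta^3$ in the first line of eq. (23). There the terms in $m_q^3$ cancel, leaving
$$
\frac{L(L^2-6L-7)}6S^2+\frac{L+1}2\kappa cS+\sum_{q\ge j}b_q^2\big[L^2+L+(L-2L^2)m_q-m_q^2\big].
$$
Restoring the factor $e^{2L\theta}$, we obtain, for all $L\ge1$ and $0\le j\le L$,
$$
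\boxed{\begin{aligned}
K_{L,j}={}&S^2\Big[1+\frac{L(L-3)}2\zeta_2\delta^2+\frac{L(L^2-6L+17)}6\zeta_3\delta^3\Big]\\
&-LU\Big[\ell\delta+(2L+1)(\zeta_2\delta^2-\zeta_3\delta^3)\Big]+\kappa cS\Big[\frac32\zeta_2\delta^2+\frac{L-23}2\zeta_3\delta^3\Big]\\
&+c^2\Big[\Big(\frac{\ell^2}2+3\zeta_2\Big)\delta^2-\Big(\frac L6\ell^3+(L+2j-4)\zeta_2\ell+3\zeta_3\Big)\delta^3\Big]\\
&+2\big[V+(j+2)\,c\,c_{j+1}\big](W-2\zeta_3)\delta^3-2(L-2)V\zeta_2\ell\,\delta^3+O(\delta^4).
\end{aligned}} \tag{27}
$$

## 4. Special cases

For $j=0$ we have $S=2^L$, $c=0$, $U=\binom{2L}L$ and $V=L^2\binom{2L-2}{L-1}$. Let $C_n$ be the coefficient of $\epsilon^{n-2L}$ in $e^{L\gamma_E\epsilon}(-s)^L(-t)^{L\epsilon}I_{L,0}$, and put $\mathcal N_L=(2L)!/(L!)^4$. Equation (27) gives
$$
\begin{aligned}
C_0&=\frac{4^L}{(L!)^2},\qquad C_1=L\,\mathcal N_L\,\ell,\qquad
C_2=\Big[\frac{L(L-2)}2C_0-L(2L+1)\mathcal N_L\Big]\zeta_2,\\
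C_3&=-\mathcal N_{L-1}\Big[2W-\frac{2L^2-2L-1}L\zeta_2\ell+\frac{2(2L^2-1)}{L^2}\zeta_3\Big]-\frac{L(L^2-6L+19)}6C_0\,\zeta_3.
\end{aligned} \tag{28}
$$
These are eqs. (A.3)–(A.6) of ref. [11], which were found there for $L\le8$ and conjectured in general. Since $c=0$, the only diagram that our proof of them takes from the literature is the one-loop box.

For $j=L$ the integral cannot depend on $t$. We imposed this only for $L\le2$, so it tests the numerator terms at all other $L$. The logarithms do cancel:
$$
x^{L\delta}K_{L,L}=1+L(3L-4)\zeta_2\delta^2+\tfrac23L(L^2-21L+23)\zeta_3\delta^3+O(\delta^4).
$$

A test with an irreducible numerator is provided by $L=3$, $j=2$. Equation (27) gives
$$
\epsilon^6e^{3\gamma_E\epsilon}s^3(-s)^{3\epsilon}I_{3,2}=-\frac49+\frac\ell2\epsilon+\frac{13\pi^2}{36}\epsilon^2+\Big(\frac92W-\frac34\ell^3-\frac{15\pi^2}8\ell-\frac{71}{18}\zeta_3\Big)\epsilon^3+O(\epsilon^4),
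$$
in agreement with the master integral $f^A_{26}$ of ref. [6].

To our knowledge, the cases with an irreducible numerator and $L\ge5$ are new. For example,
$$
K_{5,1}=961-1255\,\ell\delta+\big(\tfrac{25}2\ell^2-9855\,\zeta_2\big)\delta^2+\big(4050\,W-\tfrac{125}6\ell^3-10425\,\zeta_2\ell+20820\,\zeta_3\big)\delta^3+O(\delta^4).
$$

## 5. Higher orders

Apart from the common factor $1/(L!)^2$, eq. (28) is built from the two sequences $4^L$ and $\binom{2L}L$. We now show that this holds at every order $\delta^k$.

Take $j=0$ and a pair of sectors $p\le q$, with variables $u_i$ and $u_i'$. Apply eq. (12) to all $2L$ variables. Each resulting term is labelled by the variables that are integrated rather than set to zero. We call these variables, and their indices, active. Each active variable brings a factor $\nu\delta$, so at order $\delta^k$ there are at most $k$ of them. Three facts follow from eqs. (10) and (11).

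1. If $u_i=0$ for some $i\le p$, the integrand is independent of $u_1,\dots,u_{i-1}$. So in a nonzero term the active $u_i$ with $i\le p$ form an unbroken run ending at $p$. Its factor $p(p-1)\cdots$ vanishes whenever the run does not fit. The same holds for $u'$ and $q$.
2. Each loop with $\alpha_i=\beta_i=0$ inserts the same factor $Z_0^{-2\delta}\Gamma(1+\delta)/\Gamma(1-\delta)$.
3. If an index $i>p$ is inactive, then $Z_i=G_i$ and the integrand factorizes there. If $i+1$ is inactive too, or if $i=L$, loop $i$ gives one.

Consequently the coefficient of $\delta^k$ in a term is $b_pb_q\prod\nu$ times a polynomial in $L$, $p$, $q$ and the active indices. This polynomial is determined by the order of the active variables relative to each other and to $p$ and $q$, and by which of the successive gaps exceed one. At given $k$ there are finitely many such arrangements.

Summing over the active indices between $p$ and $q$ gives one polynomial once $q-p$ exceeds a bound $r_k$. It gives a separate polynomial for each smaller value of $q-p$.

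For the active indices above $q$, use $n=L+1-i$ as the summation variable, and start with the smallest $n$. Write a gap "greater than one" as "at least one" minus "equal to one". At each step the summand is a polynomial for $n\ge1$. It vanishes at $n=0$, because it contains the factor $\nu=n$. Its sum over $1\le n<n'$ and its value at $n=n'-1$ are therefore polynomials valid for all $n'\ge1$. The last step has $n'=\bar q+1$, so no exceptional terms arise near $q=L$.

The factor $x^{-L\delta}$ also expands in polynomials in $L$. Hence the coefficient of $\delta^k$ in $K_{L,0}$ has the form
$$
\sum_{p<q}b_pb_q\,\Pi(L,p,q)+\sum_{r=0}^{r_k}\sum_pb_pb_{p+r}\,\Pi_r(L,p),
$$
with polynomials $\Pi$ and $\Pi_r$.

The map $Y\mapsto X$ used in eq. (26) raises the degree in $p$ by one and doubles the leading coefficient. Every polynomial in $p$ is thus in its image, up to a polynomial in $L$. So eq. (26) reduces the double sum to $4^L$ times a polynomial in $L$, plus single sums of the second kind. These follow from Vandermonde's identity,
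$$
\sum_p\binom pa b_pb_{p+r}=\binom La\binom{2L-a}{L+r},
$$
whose right side is $\binom{2L}L$ times a rational function of $L$.

We conclude that for every $k$, and all $L\ge1$,
$$
[\delta^k]\,K_{L,0}=4^L\,\mathcal P_k(L)+\binom{2L}L\,\mathcal Q_k(L), \tag{29}
$$
where $\mathcal P_k$ is a polynomial and $\mathcal Q_k$ a rational function of $L$, with coefficients depending on $x$. At each order, finitely many functions of $x$ therefore describe the scalar ladder at all loop orders.

## 6. Conclusion

The pole part of the double box with an irreducible numerator [2] is the case $L=2$, $j=1$ of a formula that holds for any number of loops and any position of the numerator. This formula, eq. (27), is our main result. We derived its dependence on $L$ and $j$ from the exact representation (8), and fixed five functions of $t/s$ from known one- and two-loop diagrams. For the scalar ladder it proves the conjecture of ref. [11], and eq. (29) shows that the structure observed there persists to all orders in $\epsilon$.

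The closed form covers four Laurent coefficients. The later ones, beginning with the analogue of the finite part in ref. [2], are given by eqs. (8), (11) and (12) as convergent integrals. We have not evaluated them for general $L$.
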